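\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\thalf}{\tfrac12}
\newcommand{\pll}{\preccurlyeq}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the third moment]{A short proof for the third moment
of quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, non-recursive proof of Young's asymptotic formula for the third
moment of quadratic Dirichlet $L$-functions, with error term
$O(X^{3/4+\varepsilon})$.
\end{abstract}

\maketitle

\section{Introduction}
An asymptotic formula for the third moment of quadratic Dirichlet $L$-functions
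has been known since the work of Soundararajan \cite{Sound}. The purpose of this
paper is to give a simple proof of the following sharper form, due to Young
\cite{Y3}.

\begin{theorem}
\label{thm:main}
There is a polynomial $P$ of degree $6$ with the following property. If $F$ is
smooth, is supported in $[X/2,3X]$, and satisfies
\begin{equation}
\label{eq:F}
F^{(j)}(x)\ll_j X^{-j},\qquad j=0,1,2,\dots,
\end{equation}
then for every $\varepsilon>0$,
\begin{equation}
\label{eq:main}
\sumstar_{(d,2)=1}L(\thalf,\chi_{8d})^3F(d)
=\sumstar_{(d,2)=1}P(\log d)F(d)+O(X^{3/4+\varepsilon}).
\end{equation}
The star restricts the sums to squarefree $d$, and the implied constant depends
only on $\varepsilon$ and the constants in \eqref{eq:F}.
\end{theorem}

For this smoothed sum, the method of \cite{Sound} gives the exponent $7/8$, and
Diaconu, Goldfeld and Hoffstein \cite{DGH} reached $4/5$. We know of two proofs
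that reach $3/4$. Young's is a recursion on shifted and twisted moments, modelled
on \cite{Y1}. It produces partial main terms that must be matched, and the
matching identities are verified by computer. Diaconu and Whitehead \cite{DW}
prove more, namely that there is a secondary term of size $X^{3/4}$, so that the
exponent in \eqref{eq:main} is best possible. They use the Weyl group multiple
Dirichlet series of type $D_4$, its correction polynomials, a sieve, and another
recursion. \v Cech \cite{C2} found a much simpler approach, which needs no
correction polynomials. It gives $7/8$, and he suggested that $3/4$ might be
within its reach. Our proof is closest to his. For related treatments of the
first moment, see \cite{C3,GZ}.

We now describe the idea. Consider the series
$\sum_d^* L(s,\chi_{8d})^3d^{-w}$. It has a functional equation under
\begin{equation}
\label{eq:inv}
(s,w)\longmapsto(s',w')=(1-s,\;w+3s-\tfrac32).
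\end{equation}
Suppose we could continue it to $\re s>1$, $\re w>0$. The corner $(1,0)$ of this
region is sent to $(0,\frac32)$, and the midpoint of these two points is
$(\frac12,\frac34)$. Bochner's tube theorem would then give the exponent $3/4$.

The obstacle is the squarefree condition. Removing it changes the coefficient
$3p^{-s}$ of $\chi_{8d}(p)$ into $3p^{-s}(1-p^{-2w})^{-1}$, which is a large change
when $\re w$ is near $0$. We cancel this factor in advance by dividing the $d$-th
term by $L(s+2w,\chi_{8d})^3$. To keep both the functional equation and the central
values, we symmetrize and normalize, and so multiply the $d$-th term by
\begin{equation}
\label{eq:R}
R_d(s,w)=\frac{L(\thalf+w+w',\chi_{8d})^6}
{L(s+2w,\chi_{8d})^3\,L(s'+2w',\chi_{8d})^3}.
\end{equation}
This weight is invariant under \eqref{eq:inv}, and it equals $1$ when $s=\frac12$.
Its three $L$-functions are only ever used where their Euler products converge
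absolutely.

With this weight the plan goes through directly. There is no recursion, no
approximate functional equation, no evaluation of imprimitive Gauss sums, and no
off-diagonal main term to compute. Beyond textbook facts about $L$-functions we
use Bochner's theorem and Heath-Brown's upper bound for the fourth moment. The
latter is also an input to \cite{Sound,Y3,DW,C2}.

The polynomial $P$ is determined by \eqref{eq:main}, so it is the same as in
\cite{Y3}. We compute only its leading coefficient, which is $B_0/184320$, where
\begin{equation}
\label{eq:B0}
B_0=\prod_{p>2}\Big(1-\frac1p\Big)^6
\Big(\frac1{p+1}+\frac{p+3}{p+1}\Big(1-\frac1p\Big)^{-3}\Big)>0.
\end{equation}
This agrees with the value predicted by Keating and Snaith \cite{KS}.

\subsection{Acknowledgements}
Several ideas below are borrowed. Dualizing the sum over $d$ and estimating the
result by Heath-Brown's bound goes back to \cite{Sound}, and a twist by $l$ at the
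cost $l^{1/2+\varepsilon}$ appears in \cite{Sound,Y3}. The use of Bochner's theorem
for this problem comes from \cite{DGH}. From \cite{C1,C2} we take the way bounds
are carried to a convex hull, and the plan of computing the residue at $w=1$ only
and leaving the rest to the functional equation. In \cite[Remark 2.2]{Y3},
unwanted zeta factors are cancelled by a symmetric weight equal to $1$ at the
center, and \eqref{eq:R} may be seen as a version of that device which depends on
$d$. The weight \eqref{eq:R} is, as far as we know, new.

\section{Tools}
Throughout, $d,l,m,n,q$ are odd positive integers, and $p$ is an odd prime. We
write $\chi_{8d}=\leg{8d}{\cdot}$, whether or not $d$ is squarefree, and
$\psi_q=\leg{\cdot}{q}$. Also $\zeta_2(s)=(1-2^{-s})\zeta(s)$, and $\tau_k$ is the
$k$-fold divisor function.

A \emph{tube} is a set $T=U+i\mathbb R^2\subset\mathbb C^2$ whose \emph{base}
$U\subset\mathbb R^2$ is open. For a number $M>0$, we write $f\pll M$ on $T$ if for
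each compact $K\subset U$ there are constants $C,N$ such that
\[
|f(s,w)|\le CM(1+|s|+|w|)^N\qquad\text{whenever }(\re s,\re w)\in K.
\]
The constants may depend on $K$ and on fixed real parameters such as
$\varepsilon$, but never on integer parameters such as $d,l,q$. We use the same
notation for functions of one variable.

\subsection{Functional equations}
The facts in this subsection are classical; see \cite[Chapters 2 and 9]{Dav} for
the functional equations. For squarefree $d$, the character $\chi_{8d}$ is even and
primitive, and
\begin{equation}
\label{eq:FE1}
L(s,\chi_{8d})=d^{1/2-s}\gamma(s)L(1-s,\chi_{8d}),\qquad
\gamma(s)=\Big(\frac8\pi\Big)^{1/2-s}\frac{\Gamma(\frac{1-s}2)}{\Gamma(\frac s2)}.
\end{equation}
For squarefree $q\ge1$, the character $\psi_q$ is primitive modulo $q$ and has root
number $1$. For either parity, its functional equation may be written
\begin{equation}
\label{eq:FE2}
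L(w,\psi_q)=q^{1/2-w}\sum_{\pm}\gamma_\pm(w)\sum_{k\ge1}\frac{\psi_q(\pm k)}{k^{1-w}},
\qquad \re w<0,
\end{equation}
where $\gamma_\pm(w)=(2\pi)^{w-1}\Gamma(1-w)(\sin\frac{\pi w}2\pm\cos\frac{\pi w}2)$.
The functions $\gamma(z)$ and $\gamma_\pm(z)$ are holomorphic on $\re z<1$, and are
$\pll1$ there by Stirling's formula. Note that $\gamma(\frac12)=1$. These equations
and the Phragm\'en--Lindel\"of principle give, for squarefree $d$ and $q$,
\begin{equation}
\label{eq:convex}
L(z,\chi_{8d})\pll d^{1/2+\varepsilon},\qquad
(z-1)L(z,\psi_q)\pll q^{1/2+\varepsilon}\qquad\text{on }\re z>-\varepsilon.
\end{equation}

\subsection{The fourth moment bound}
Heath-Brown \cite[Theorem 2]{HB} proved the following estimate, which we quote in
the form of \cite[Lemma 2.5]{Sound}. If $\chi$ runs over the primitive quadratic
characters of conductor at most $Q$, then for $\sigma\ge\frac12$,
\begin{equation}
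\label{eq:HB}
\sum_\chi|L(\sigma+it,\chi)|^4\ll_\varepsilon Q^{1+\varepsilon}(1+|t|)^{1+\varepsilon}.
\end{equation}
For an integer $j\ne0$, let $\chi_j^*$ be the primitive character attached to
$\mathbb Q(\sqrt j)$, with $\chi_j^*=1$ if $j$ is a square. Then for each fixed
$\eta>0$,
\begin{equation}
\label{eq:HB3}
\sum_{j\ne0}\frac{|(u-1)L(u,\chi_j^*)|^3}{|j|^{1+\eta}}\pll1
\qquad\text{on }\re u>\thalf.
\end{equation}
To see this, write $j=j_1j_2^2$ with $j_1$ squarefree. The numerator depends only
on $j_1$, and the sum over $j_2$ converges. The term $j_1=1$ is
$|(u-1)\zeta(u)|^3\pll1$. The other $j_1$ give distinct quadratic characters of
conductor at most $4|j_1|$, and for these we use $|L|^3\le1+|L|^4$ and apply
\eqref{eq:HB} in dyadic ranges.

\subsection{Bochner's theorem}
\begin{lemma}
\label{lem:Bochner}
A holomorphic function $f$ on a connected tube $T$ extends holomorphically to the
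convex hull $\widehat T$. If $f\pll M$ on $T$, then $f\pll M$ on $\widehat T$, with
constants depending on $f$ and $M$ only through the constants on $T$.
\end{lemma}

\begin{proof}
The first assertion is Bochner's theorem \cite{Boc}; see
\cite[Theorem 2.5.10]{Hor}. The second is also known (compare
\cite[Proposition C.5]{C1}), and we recall the argument. Suppose first that
$|f|\le M$ on $T$. If $|z|>M$, then $1/(f-z)$ also extends to $\widehat T$, so $f$
omits the value $z$ there. Hence $|f|\le M$ on $\widehat T$.

In general, the base $U$ is an increasing union of connected open sets $U'$ with
compact closure in $U$. Any compact subset of the hull of $U$ lies in the hull of
some $U'$. Now apply the bounded case on $U'+i\mathbb R^2$ to
$f(s,w)(s+N)^{-N}(w+N)^{-N}$, where $N$ is a sufficiently large integer.
\end{proof}

\section{Outline of the method}
We shall deduce Theorem \ref{thm:main} from the following statement about
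\[
Z(w)=\sumstar_{d}\frac{L(\thalf,\chi_{8d})^3}{d^w}.
\]

\begin{theorem}
\label{thm:Z}
The function $(w-1)^7Z(w)$ extends holomorphically to $\re w>\frac34$, and is
$\pll1$ there. Its value at $w=1$ is $B_0/(512\,\zeta_2(2))\neq0$.
\end{theorem}

In this section we state three lemmas and derive both theorems from them. The
lemmas are proved in Sections \ref{sec:Y} and \ref{sec:D}.

\subsection{The weighted series}
With $(s',w')$ and $R_d$ as in \eqref{eq:inv} and \eqref{eq:R}, put
\begin{equation}
\label{eq:D}
D(s,w)=\sumstar_d\frac{L(s,\chi_{8d})^3R_d(s,w)}{d^w}.
\end{equation}
The map \eqref{eq:inv} is an involution, and it preserves the convex tube
\[
T_0=\{\re w>3,\ \re w'>3\}.
\]
We have $s+2w=\frac12+\frac13(5w+w')$, and similarly for $s'+2w'$. So on $T_0$ the
three arguments in \eqref{eq:R} have real part greater than $6$, and $R_d$ is
holomorphic and $O(1)$. By \eqref{eq:FE1}, the $d$-th term of \eqref{eq:D} at
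$(s,w)$ is $\gamma(s)^3$ times the $d$-th term at $(s',w')$. This term is
$\pll d^{-5/4}$ on the part of $T_0$ with $\re s>0$, by \eqref{eq:convex}, and hence
also on the part with $\re s<1$. Therefore $D$ is holomorphic and $\pll1$ on $T_0$,
where it satisfies
\begin{equation}
\label{eq:DFE}
D(s,w)=\gamma(s)^3D(s',w')\quad(\re s<1),\qquad D(\thalf,w)=Z(w).
\end{equation}

\subsection{Overview of the continuation}
We wish to continue $D$ to
\[
T_1=\{\re s>1,\ \re w>0\}.
\]
We first treat a model series in which $d$ need not be squarefree. For
$\re s>1$ and $\re w>1$, let
\begin{equation}
\label{eq:Y}
S_n(w)=\sum_{(d,2)=1}\frac{\chi_{8d}(n)}{d^w},\qquad
Y_l(s,w)=\sum_{(m,2l)=1}\frac{\mu^2(m)\tau_3(m)}{m^s}S_{lm}(w).
\end{equation}

\begin{lemma}
\label{lem:Y}
The function $(w-1)(s+w-\frac32)^3Y_l(s,w)$ extends holomorphically to $T_1$, and
is $\pll l^{1/2+\varepsilon}$ there for every $\varepsilon>0$.
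\end{lemma}

The series \eqref{eq:D} also converges absolutely for $\re s>1$, $\re w>1$. Because
of the weight $R_d$, it can be expanded in terms of the $Y_l$ with coefficients
small enough to absorb the factor $l^{1/2+\varepsilon}$. Writing
\[
g(s,w)=(w-1)(s+w-\tfrac32)^3\zeta_2(2w),
\]
we obtain in this way the key result.

\begin{lemma}
\label{lem:D}
The function $gD$ extends holomorphically to $T_1$, and is $\pll1$ there.
\end{lemma}

The last lemma is the usual diagonal computation. It serves only to find the exact
order and the leading coefficient of the pole of $Z$.

\begin{lemma}
\label{lem:diag}
There is a function $B$, holomorphic on $\re s>\frac25$, such that $B(\frac12)=B_0$
and
\[
(gD)(s,1)=\thalf(s-\thalf)^3\zeta_2(2s)^6B(s)\qquad\text{for }\re s>1.
\]
\end{lemma}

\subsection{How the lemmas combine}
\begin{proof}[Proof of Theorem \ref{thm:Z}]
On $T_0$, define $H(s,w)=g(s,w)g(s',w')D(s,w)$. Then $H\pll1$ there, and
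\eqref{eq:DFE} gives
\begin{gather}
\label{eq:HFE}
H(s,w)=\gamma(s)^3H(s',w')\qquad(\re s<1),\\
\label{eq:HZ}
H(\thalf,w)=(w-1)^8\zeta_2(2w)^2Z(w).
\end{gather}
On $T_1$ we have $\re w'>\frac32$, so $g(s',w')$ is holomorphic and $\pll1$. Thus
Lemma \ref{lem:D} continues $H$ to $T_1$. Next, \eqref{eq:HFE} continues $H$ to the
image $T_1'$ of $T_1$ under \eqref{eq:inv}, on which $\re s<0$. The convex tubes
$T_1$ and $T_1'$ are disjoint, and each meets $T_0$. By Lemma \ref{lem:Bochner}, $H$
is holomorphic and $\pll1$ on the convex hull $\widehat T$ of $T_0\cup T_1\cup T_1'$.
This hull is invariant under \eqref{eq:inv}, and \eqref{eq:HFE} persists on it.

For every $\eta>0$, the set $\widehat T$ contains the point $(1+\eta,\eta)$, its image
$(-\eta,\frac32+4\eta)$, and hence their midpoint $(\frac12,\frac34+\frac52\eta)$.
Since $1/\zeta_2(2w)$ is holomorphic and bounded on $\re w>\frac34$, it follows from
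\eqref{eq:HZ} that $(w-1)^8Z(w)$ is holomorphic and $\pll1$ on this half-plane.

It remains to examine the point $(\frac12,1)\in\widehat T$. When $w=1$ we have
$g(s',w')=24(s-\frac12)^4\zeta_2(6s-1)$, so Lemma \ref{lem:diag} gives
\[
H(s,1)=12(s-\thalf)^7\zeta_2(2s)^6\zeta_2(6s-1)B(s).
\]
This holds for $\re s>1$. As $\widehat T$ is convex, it holds near $s=\frac12$ by
analytic continuation. Since $(s-\frac12)\zeta_2(2s)\to\frac14$ as $s\to\frac12$, we
find that at $(\frac12,1)$,
\[
H=0,\qquad \partial_sH=12\cdot4^{-6}\zeta_2(2)B_0.
\]
This point is fixed by \eqref{eq:inv}. Differentiating \eqref{eq:HFE} there with
respect to $s$ gives $\partial_sH=-\partial_sH+3\,\partial_wH$, so that
$\partial_wH=\zeta_2(2)B_0/512$. By \eqref{eq:HZ}, $(w-1)^7Z(w)$ is therefore
holomorphic at $w=1$, with the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Z_j(w)=\sum_d^*(\log d)^jd^{-w}$. Then $Z_0(w)=\zeta_2(w)/\zeta_2(2w)$ and
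$Z_j=(-1)^jZ_0^{(j)}$. Using Cauchy's estimates for the derivatives, we see that
$(w-1)^{j+1}Z_j(w)$ is holomorphic and $\pll1$ on $\re w>\frac34$, with value
$j!/(2\zeta_2(2))$ at $w=1$. By Theorem \ref{thm:Z}, there are therefore unique
constants $a_0,\dots,a_6$ such that
\[
\Delta=Z-\sum_{j=0}^6a_jZ_j
\]
is holomorphic on $\re w>\frac34$. Moreover $\Delta\pll1$ there, and
$a_6=B_0/184320\ne0$. Put $P(x)=\sum_ja_jx^j$.

Let $\widetilde F(w)=\int_0^\infty F(x)x^{w-1}dx$. Integration by parts and
\eqref{eq:F} give $\widetilde F(w)\ll_NX^{\re w}(1+|w|)^{-N}$ for every $N$, uniformly
in $\frac34\le\re w\le4$. By Mellin inversion,
\[
\sumstar_d\big(L(\thalf,\chi_{8d})^3-P(\log d)\big)F(d)
=\frac1{2\pi i}\int_{(4)}\Delta(w)\widetilde F(w)\,dw.
\]
Moving the contour to $\re w=\frac34+\varepsilon$ proves \eqref{eq:main}.
\end{proof}

\section{Development of $Y_l$}
\label{sec:Y}
\begin{proof}[Proof of Lemma \ref{lem:Y}]
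Fix $0<\varepsilon<\frac12$, and put $Y_l^*=(w-1)(s+w-\frac32)^3Y_l$. We shall
continue $Y_l^*$, with the bound $Y_l^*\pll l^{1/2+2\varepsilon}$, through the three
convex tubes
\begin{gather*}
V_1=\{\re s>1,\ \re w>1\},\qquad V_2=\{\re s>2,\ \re w>-\varepsilon\},\\
V_3=\{\re(s+w)>1,\ -\varepsilon<\re w<0\}.
\end{gather*}
Here $V_1$ and $V_3$ are disjoint, and each meets $V_2$. If $\sigma>1$, then
$(\sigma,y)$ lies in $V_1$ for all $y>1$, and in $V_3$ for all negative $y$ close
enough to $0$. So the convex hull of the union contains $T_1$, and the result will
follow from Lemma \ref{lem:Bochner}.

On $V_1$ we have $Y_l^*\pll1$ by absolute convergence.

For the other two tubes, write $l=l_1l_2^2$ with $l_1$ squarefree, and note that
\begin{equation}
\label{eq:lsum}
l_1^{1/2+\varepsilon}\sum_{r\mid 2l_2}r^{1+2\varepsilon}
\ll_\varepsilon l_1^{1/2+\varepsilon}l_2^{1+2\varepsilon}=l^{1/2+\varepsilon}.
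\end{equation}
If $m$ is squarefree and prime to $2l$, then $q=l_1m$ is squarefree. Moreover
$\chi_{8d}(lm)$ equals $\psi_q(2d)$ if $(d,l_2)=1$, and vanishes otherwise.
Detecting the condition $(d,2l_2)=1$ with the M\"obius function, we obtain
\begin{equation}
\label{eq:S}
S_{lm}(w)=L(w,\psi_{l_1m})\sum_{r\mid2l_2}\frac{\mu(r)\psi_{l_1m}(2r)}{r^w}.
\end{equation}
By \eqref{eq:convex} and \eqref{eq:lsum}, $(w-1)S_{lm}(w)$ is holomorphic and
$\pll(lm)^{1/2+\varepsilon}$ on $\re w>-\varepsilon$. Summing over $m$ continues
$Y_l^*$ to $V_2$, with the bound $\pll l^{1/2+\varepsilon}$.

On $V_2\cap V_3$, insert \eqref{eq:FE2} into \eqref{eq:S} and take the sum over $m$
inside; all the sums converge absolutely. With $u=s+w-\frac12$, the result is
\begin{equation}
\label{eq:dual}
Y_l(s,w)=l_1^{1/2-w}\sum_{r\mid2l_2}\frac{\mu(r)}{r^w}\sum_\pm\gamma_\pm(w)
\sum_{k\ge1}\frac{\psi_{l_1}(\pm2rk)}{k^{1-w}}E_{\pm2rk}(u),
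\end{equation}
where
\[
E_j(u)=\sum_{(m,2l)=1}\frac{\mu^2(m)\tau_3(m)}{m^u}\leg jm
=\prod_{p\nmid l}\Big(1+3\leg jp p^{-u}\Big).
\]
We claim that \eqref{eq:dual} continues $Y_l^*$ to all of $V_3$. Given a compact
subset of the base of $V_3$, choose $0<\eta<\varepsilon$ so that $\re w\le-2\eta$ and
$\re u\ge\frac12+\eta$ over it. Write
\[
E_j(u)=L(u,\chi_j^*)^3I_j(u).
\]
At a prime $p\nmid 2lj$, the Euler factor of $I_j$ is $(1+3x)(1-x)^3=1+O(|x|^2)$, with
$x=\pm p^{-u}$. At each prime dividing $2lj$, it is the reciprocal of the Euler
factor of $L(u,\chi_j^*)^3$, so it has modulus at most $8$. Thus $I_j$ is holomorphic
on $\re u>\frac12$, and $I_j(u)\ll_\eta(l|j|)^\eta$ in our range. Also, for
$j=\pm2rk$,
\[
|r^{-w}k^{w-1}|\le r^\varepsilon(2r)^{1+\varepsilon}|j|^{-1-2\eta}.
\]
Multiply \eqref{eq:dual} by $(w-1)(u-1)^3$, which makes every term holomorphic on
$V_3$. Taking absolute values, and for each $r$ extending the sum to all $j\ne0$,
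we get
\[
Y_l^*\pll l^\eta\, l_1^{1/2+\varepsilon}\sum_{r\mid2l_2}r^{1+2\varepsilon}
\sum_{j\ne0}\frac{|(u-1)L(u,\chi_j^*)|^3}{|j|^{1+\eta}}\pll l^{1/2+2\varepsilon},
\]
by \eqref{eq:HB3} and \eqref{eq:lsum}. The convergence is locally uniform, since
\eqref{eq:HB3} also holds with $\eta/2$ in place of $\eta$. This proves the claim,
and with it the lemma.
\end{proof}

\section{Calculating with $D$}
\label{sec:D}
\subsection{Proof of Lemma \ref{lem:D}}
Let $(s,w)\in T_1$ and $\sigma=\re s$. We have $s'+2w'=5s+2w-2$ and
$\frac12+w+w'=3s+2w-1$. Expanding the Euler products therefore gives
\[
L(s,\chi_{8d})^3R_d(s,w)=\sum_{(n,2)=1}c(n)\chi_{8d}(n),
\]
where $c(n)=c(n;s,w)$ is the multiplicative function defined by
\begin{equation}
\label{eq:fp}
\sum_{k\ge0}c(p^k)x^k=f_p(x):=\frac{(1-xp^{-s-2w})^3}{(1-xp^{-s})^3}\cdot
\frac{(1-xp^{2-5s-2w})^3}{(1-xp^{1-3s-2w})^6}.
\end{equation}
All four powers of $p$ on the right have modulus at most $p^{-\sigma}$, and the two
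in the second fraction have modulus at most $p^{-2}$. Hence
\begin{equation}
\label{eq:c}
|c(n)|\le\tau_{15}(n)n^{-\sigma},\qquad c(p)=3p^{-s}(1-p^{-2w})+O(p^{-2}).
\end{equation}

Next we remove the squarefree condition. Suppose for the moment that $\re w>1$.
Writing each $d$ in \eqref{eq:Y} as a squarefree number times a square, we find
\[
S_n(w)=\zeta_2(2w)\prod_{p\mid n}(1-p^{-2w})\sumstar_d\frac{\chi_{8d}(n)}{d^w}.
\]
Consequently
\begin{equation}
\label{eq:Db}
\zeta_2(2w)D(s,w)=\sum_{(n,2)=1}b(n)S_n(w),\qquad
b(n)=c(n)\prod_{p\mid n}(1-p^{-2w})^{-1}.
\end{equation}
The new factor cancels the factor $1-p^{-2w}$ in \eqref{eq:c}. This is the purpose
of the weight $R_d$. Accordingly, define a multiplicative function $h$ by
\[
h(p)=b(p)-3p^{-s},\qquad h(p^k)=b(p^k)\quad(k\ge2).
\]
Then
\[
b(n)=\sum_{\substack{lm=n\\(l,m)=1}}h(l)\frac{\mu^2(m)\tau_3(m)}{m^s},
\]
because both sides are multiplicative and they agree at prime powers. Thus, for
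$\re s>1$ and $\re w>1$, where everything converges absolutely,
\begin{equation}
\label{eq:DY}
g(s,w)D(s,w)=\sum_{(l,2)=1}h(l)\,(w-1)(s+w-\tfrac32)^3Y_l(s,w).
\end{equation}

Each $h(l)$ is holomorphic on $T_1$. Let $0<\eta<\frac12$, and restrict to the region
$\re s\ge1+\eta$, $\re w\ge\eta$. There $|1-p^{-2w}|\ge1-3^{-2\eta}$, so
\eqref{eq:c} gives
\[
h(p)\ll_\eta p^{-2},\qquad h(p^k)\ll_\eta\tau_{15}(p^k)p^{-k(1+\eta)}\quad(k\ge2).
\]
With the supremum taken over this region, it follows that
\[
\sum_{(l,2)=1}l^{(1+\eta)/2}\sup|h(l)|
\le\prod_p\Big(1+O_\eta\big(p^{-5/4}+p^{-1-\eta}\big)\Big)<\infty.
\]
Now apply Lemma \ref{lem:Y} with $\varepsilon=\eta/2$. Since $\eta$ may be taken
arbitrarily small, the right side of \eqref{eq:DY} converges locally uniformly on
$T_1$, and is $\pll1$ there. \qed

\subsection{Proof of Lemma \ref{lem:diag}}
Fix $s$ with $\re s>1$, multiply \eqref{eq:Db} by $w-1$, and let $w$ decrease to $1$
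through real values. Then $(w-1)S_n(w)$ is bounded in modulus by $(w-1)\zeta(w)$. It
tends to $\frac12\prod_{p\mid n}(1-p^{-1})$ if $n$ is a square, and to $0$ otherwise.
By \eqref{eq:c} and dominated convergence,
\[
(gD)(s,1)=\thalf(s-\thalf)^3\sum_{(n,2)=1}c(n^2)\prod_{p\mid n}\frac p{p+1}
=\thalf(s-\thalf)^3\prod_pA_p(s),
\]
where
\[
A_p(s)=\frac1{p+1}+\frac p{p+1}\cdot\frac{f_p(1)+f_p(-1)}2,
\]
and $c$ and $f_p$ are evaluated at $w=1$. For this value of $w$, \eqref{eq:fp} reads
\[
f_p(x)=(1-xp^{-s})^{-3}\cdot\frac{(1-xp^{-s-2})^3(1-xp^{-5s})^3}{(1-xp^{-3s-1})^6}.
\]
For $x=\pm1$ and $\re s>\frac25$, the last fraction is holomorphic and equal to
$1+O(p^{-2})$. At $s=\frac12$ it is exactly $1$. Furthermore,
\[
\frac{(1-p^{-s})^{-3}+(1+p^{-s})^{-3}}2=\frac{1+3p^{-2s}}{(1-p^{-2s})^3}.
\]
Hence $A_p(s)=1+6p^{-2s}+O(p^{-8/5})$ on $\re s>\frac25$. The product
\[
B(s)=\prod_p(1-p^{-2s})^6A_p(s)
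\]
therefore converges absolutely and uniformly on this half-plane, and
$\prod_pA_p(s)=\zeta_2(2s)^6B(s)$ for $\re s>1$. At $s=\frac12$ the factors of $B$ are
the positive numbers in \eqref{eq:B0}, so $B(\frac12)=B_0>0$. \qed

\end{document}
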